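\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the classification of Gibbs measures\\
on permutations of one-dimensional point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biskup and Richthammer classified the Gibbs measures on permutations $\si$ of a
discrete set $X\subset\R$ with formal energy $\sum_{x\in X}V(\si(x)-x)$. For each
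integer value $n$ of the flow there is exactly one such measure. It has $|n|$
infinite cycles and is the limit under every boundary condition of flow $n$. We
give a short, self-contained proof. Existence, uniqueness, convergence and the
cycle count all follow from one finite-volume estimate, obtained by uncrossing
all the jumps over a point at once. The potential needs only to be even, convex
and nonconstant. The result therefore extends to $V(x)=\alpha|x|$, a case left
open in the original work.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Feynman \cite{Fe} described the Bose gas by a random permutation of the
particles, with long cycles signalling condensation. Freezing the particles at
the points of a set $X$ leaves a random permutation with formal weight
\begin{equation}\label{formal}
\exp\Bigl\{-\sum_{x\in X}V\bigl(\si(x)-x\bigr)\Bigr\},
\end{equation}
where the physical potential is $V(x)=\alpha|x|^2$. This model was studied by
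Fichtner \cite{Fi}, by Gandolfo, Ruiz and Ueltschi \cite{GRU} and by Betz and
Ueltschi \cite{BU}. For infinite $X$, the expression \eqref{formal} is given a
meaning through Gibbs specifications.

\subsection{Main questions}
Three questions then arise.
\begin{enumerate}
\item[(1)] For which boundary conditions do the finite-volume measures converge?
\item[(2)] What are all the Gibbs measures?
\item[(3)] How many infinite cycles does each of them have?
\end{enumerate}
For $X\subset\R$, Biskup and Richthammer \cite[Theorem 2.15]{BR} answered these
in terms of the \emph{flow}, the net number of jumps over a point. Their proof
has several stages. A growth condition on $V$ gives bounds on individual long
jumps. These bounds yield tightness and identify the flow of the limit points. A
renewal argument in infinite volume produces ``pre-cuts,'' a second argument
turns pre-cuts into cuts, and both are then rerun for two independent
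permutations.

Here these stages are replaced by one estimate in finite volume. When the flow
is zero, the idea is as follows. Pair the jumps that pass a given point to the
right with those that pass it to the left, and exchange the targets within each
pair. This produces a \emph{cut}, a point that no jump passes. By convexity, all
the preimages of a permutation together weigh at most a constant times its own
weight. Moreover, the operation rarely creates a cut far away. The pigeonhole
principle now shows that two independent samples share a cut with probability
close to one. It follows that the finite-volume measures form a Cauchy sequence
whose limit depends on the boundary condition only through its flow. No bound on
individual jumps and no compactness argument is needed.

\subsection{Further related work}
The framework is that of \cite{BR}. So are the ideas of using the flow, swaps
and cuts, of examining a sparse sequence of points, and of exchanging two samples
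between common cuts. No result of that paper is used in our proofs.

The closest precedent for our main estimate is due to Drogin and Hern\'andez
\cite{DH}, who prove that cycles are localized for permutations of a finite
interval of $\Z$ with $V(x)=|x/W|^p$. They uncross one pair of jumps of a given
cycle, bound the change of weight by the overlap of the two jumps, and sum over
preimages. Lemma~\ref{swap} below is a version of their overlap bound for general
convex $V$. What we add is the simultaneous uncrossing of all pairs, for any
finite flow, and the deduction of the classification from it.

Betz \cite{Be} proved tightness for periodic boundary conditions on lattices of
any dimension. Armend\'ariz, Ferrari, Groisman and Leonardi \cite{AFGL}
constructed Gibbs measures on permutations of $\Z^d$ in a perturbative regime.
The potential $\alpha|x|$ was studied in finite volume by Fyodorov and Muirhead
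\cite{FM} and by Zhong \cite{Zh}. For regeneration at cuts in other models, see
Pitman and Tang \cite{PT}.

\subsection{Outline}
Section~\ref{sec2} contains the definitions, four lemmas and the theorem.
Section~\ref{sec3} collects the deterministic facts. The main estimate is proved
in Section~\ref{sec4} and the theorem in Section~\ref{sec5}.

\section{Definitions and results}\label{sec2}

\subsection{Permutations, flow and cuts}
Let $X\subset\R$ be locally finite and bi-infinite, that is, unbounded in both
directions. We list its points as $\dots<x_{-1}<x_0<x_1<\cdots$ and identify
$x_i$ with $i$. The configuration space $\Omega$ is then the set of bijections of
$\Z$, and intervals of indices are understood as subsets of $\Z$. The pairs
$(i,\si(i))$ are the \emph{jumps} of $\si\in\Omega$. Put
\[
F^+_{k,l}(\si):=\#\{i\le k:\si(i)>l\},\qquad
F^-_{k,l}(\si):=\#\{i>k:\si(i)\le l\}.
\]
The \emph{flow} of $\si$ is $F(\si):=F^+_{k,k}(\si)-F^-_{k,k}(\si)$ if both terms
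are finite, and $F(\si):=\infty$ otherwise. From now on we fix $n\in\Z$.

\begin{definition}
A jump $(i,j)$ \emph{crosses $k$ upward} if $i\le k$ and $j>k+n$. It
\emph{crosses $k$ downward} if $i>k$ and $j\le k+n$. We call $k$ a \emph{cut} of
$\si$ if no jump of $\si$ crosses $k$, that is, if
\[
\si\bigl((-\infty,k]\bigr)=(-\infty,k+n].
\]
\end{definition}

This asks less than the definition in \cite{BR}, which also prescribes $|n|$
particular jumps.

\begin{Lem}\label{flow}
\textup{(a)} The flow does not depend on $k$. For any $k$, we have $F(\si)=n$ if
and only if the numbers of jumps crossing $k$ upward and downward are finite and
equal.

\textup{(b)} A permutation with a bi-infinite set of cuts has flow $n$ and
exactly $|n|$ infinite cycles.
\end{Lem}

\subsection{Specifications and Gibbs measures}
Let $\F_L$ be the $\sigma$-algebra generated by $(\si(i),\si^{-1}(i))_{|i|\le L}$.
Events and functions that are measurable with respect to some $\F_L$ are called
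\emph{local}. The local events generate the topology of $\Omega$ and its Borel
$\sigma$-algebra.

The symbols $\La,\La',\La_m$ always denote finite subsets of $\Z$. ``For all
large $\La$'' means for all $\La$ containing a suitable finite set. Write
$\si\sim_\La\eta$ if $\si$ and $\eta$ have the same jumps, apart from jumps with
both ends in $\La$. The Hamiltonian and the specification are
\[
H_\La(\si):=\sum_{i\in\La\cap\si^{-1}(\La)}V(x_{\si(i)}-x_i),\qquad
\ga_\La(\{\si\}|\eta):=\frac{e^{-H_\La(\si)}}{Z_\La(\eta)}\,1_{\{\si\sim_\La\eta\}},
\]
where $Z_\La(\eta)$ is the normalizing constant. A probability measure $\mu$ on
$\Omega$ is a \emph{Gibbs measure} if $\mu(A)=\int\ga_\La(A|\eta)\,\mu(d\eta)$ for
all $\La$ and all events $A$. Let $\G$ be the set of Gibbs measures, and let
$\G_n:=\{\mu\in\G:\mu(F=n)=1\}$.

Three facts follow directly from these definitions.
\begin{itemize}
\item If $\si\sim_\La\eta$, then $F(\si)=F(\eta)$, as one sees by computing the
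flow at some $k>\max\La$.
\item If $\La\subset\La'$, then
$\int\ga_\La(A|\si)\,\ga_{\La'}(d\si|\eta)=\ga_{\La'}(A|\eta)$, because
$H_{\La'}-H_\La$ is constant on each class of $\sim_\La$.
\item If $A$ is local, so is $\ga_\La(A|\cdot)$, because the values of
$\eta^{\pm1}$ on $\La$ determine which points are rematched.
\end{itemize}

\subsection{Conditions on the point set and the potential}
Our conditions on $X$ are those of \cite{BR}.
\begin{itemize}
\item[(X1)] $X$ is locally finite and bi-infinite.
\item[(X$n$)] For some $c<\infty$ there is a bi-infinite set of integers $k$,
called \emph{good}, such that, with $z:=(x_k+x_{k+1})/2$,
\[
c^{-1}\le x_{i+1}-x_i\le c\ \text{ for }|i-k|\le|n|,\qquad
\#\{x\in X:|x-z|\le t\}\le ct\ \text{ for }t>0.
\]
\end{itemize}
The potential is subject to a single condition.
\begin{itemize}
\item[(V)] $V\colon\R\to\R$ is even, convex and not constant.
\end{itemize}
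In \cite{BR}, $V$ is assumed to be even and strictly convex, which implies (V),
and to satisfy a superlinear growth condition as well. Adding a constant to $V$
does not change $\ga_\La$, so we take $V(0)=0$. Then $V\ge0$.

\subsection{Common cuts and classification of Gibbs measures}
Conditions (X1), (X$n$) and (V) are in force from here on. The next lemma is the
main estimate.

\begin{Lem}\label{common}
For all $L\in\N$ and $\ep>0$ there is a finite set $Q\subset(L,\infty)$ with the
following property. If $F(\eta)=F(\eta')=n$, then for all large $\La,\La'$,
independent samples from $\ga_\La(\cdot|\eta)$ and $\ga_{\La'}(\cdot|\eta')$ have
a common cut in $Q$ with probability at least $1-\ep$. The same holds with
$(-\infty,-L)$ in place of $(L,\infty)$.
\end{Lem}

Common cuts on both sides of a window screen it from the boundary conditions.

\begin{Lem}\label{cauchy}
Let $L\in\N$, $\ep>0$ and $F(\eta)=F(\eta')=n$. For all large $\La,\La'$,
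\[
\sup_{A\in\F_L}\bigl|\ga_\La(A|\eta)-\ga_{\La'}(A|\eta')\bigr|\le\ep .
\]
\end{Lem}

To describe all of $\G$ we must also exclude infinite flow.

\begin{Lem}\label{finite}
Every $\mu\in\G$ satisfies $\mu(F=\infty)=0$.
\end{Lem}

These lemmas give the following theorem, which contains \cite[Theorem 2.15]{BR}.

\begin{Thm}\label{main}
Assume \textup{(X1)}, \textup{(X$n$)} and \textup{(V)}. Then:
\begin{itemize}
\item[\textup{(a)}] $\G_n$ has exactly one element $\mu_n$;
\item[\textup{(b)}] under $\mu_n$ there are almost surely exactly $|n|$ infinite
cycles;
\item[\textup{(c)}] $\ga_{\La_m}(\cdot|\eta)\to\mu_n$ weakly whenever
$F(\eta)=n$ and $\La_m\uparrow\Z$.
\end{itemize}
If \textup{(X$n$)} holds for every $n\in\Z$, then
\[
\G=\Bigl\{\sum_{n\in\Z}c_n\mu_n:\ c_n\ge0,\ \sum_{n\in\Z}c_n=1\Bigr\}.
\]
\end{Thm}

\begin{remark}
Condition (V) admits $V(x)=\alpha|x|$ for every $\alpha>0$, the case left open in
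\cite[Section 2.4]{BR}. For constant $V$ there are no Gibbs measures
\cite[Lemma 2.9]{BR}. The theorem thus covers every even convex $V\colon\R\to\R$
for which it can hold.
\end{remark}

\section{Proofs: Preliminary observations}\label{sec3}

\subsection{Flow and cycles}

\begin{proof}[Proof of Lemma~\ref{flow}]
(a) Increasing $k$ by one either adds one element to the set counted by
$F^+_{k,l}$ or removes one from the set counted by $F^-_{k,l}$. Increasing $l$ by
one either removes one element from the first set or adds one to the second. So
the finiteness of the two counts does not depend on $(k,l)$, and when they are
finite, neither does $F^+_{k,l}-F^-_{k,l}+l-k$. Now take $l=k$ and $l=k+n$.

(b) The flow is $n$ by (a). Replacing $\si$ by $\si^{-1}$ if necessary, we may
assume $n\ge0$. If $k$ is a cut, then no jump leads from $(k,\infty)$ to
$(-\infty,k]$, and exactly $n$ jumps lead the other way. A cycle therefore
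contains at most one of these $n$ jumps, and a finite cycle contains none. If $i$
lies on an infinite cycle, a cut to the left of $i$ bounds its forward orbit from
below, and a cut to the right bounds its backward orbit from above. The cycle
thus runs from $-\infty$ to $\infty$ and contains one of the $n$ jumps.
\end{proof}

\subsection{Energy of a swap}
To \emph{swap} a permutation at $i,i'$ is to exchange its values at these two
points. Write $t^+:=\max\{t,0\}$.

\begin{Lem}\label{swap}
Let $i<i'$ and $\tau(i)<\tau(i')$, with all four points in $\La$. Let $\si$ be
$\tau$ swapped at $i,i'$. Then
\[
H_\La(\si)-H_\La(\tau)\ge2V\bigl((x_v-x_u)^+\bigr)\ge0,
\]
where $u:=\max\{i,\tau(i)\}$ and $v:=\min\{i',\tau(i')\}$.
\end{Lem}

\begin{proof}
For a rectangle $R=[s,s']\times[t,t']$ in $\R^2$, put
\[
\Delta(R):=V(t'-s)+V(t-s')-V(t-s)-V(t'-s').
\]
The last two arguments lie between the first two and have the same sum, so
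$\Delta\ge0$ by convexity. Also, $\Delta$ is additive when a rectangle is split
by a horizontal or vertical line. Hence $\Delta$ is monotone under inclusion. The
energy difference equals $\Delta([x_i,x_{i'}]\times[x_{\tau(i)},x_{\tau(i')}])$.
If $u<v$, this rectangle contains the square $[x_u,x_v]^2$, on which $\Delta$
equals $2V(x_v-x_u)$.
\end{proof}

\subsection{A summability bound}
The geometry of $X$ enters only through the sums
\begin{equation}\label{S}
S(l,k):=4\sum_{u\le l+|n|}\ \sum_{v>k-|n|}\theta(u,v),\qquad
\theta(u,v):=e^{-2V((x_v-x_u)^+)}.
\end{equation}

\begin{Lem}\label{sum}
There is $K<\infty$ such that $e^{S(k,k)}\le K$ for all good $k$. If $l$ is good,
then $S(l,k)\to0$ as $k\to\infty$.
\end{Lem}

\begin{proof}
Choose $t_0>0$ with $\alpha:=V(t_0)/t_0>0$. By convexity,
$V(t^+)\ge\alpha(t-t_0)$ for all real $t$. Let $k$ be good, let $z$ be as in
(X$n$), and put $M:=|n|c$. In every term of $S(k,k)$ we have $x_u\le z+M$ and
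$x_v\ge z-M$, so
\[
x_v-x_u\ge|x_u-z|+|x_v-z|-4M.
\]
The $j$th nearest point of $X$ to $z$ lies at distance at least $j/c$. Therefore
\[
S(k,k)\le4e^{2\alpha(4M+t_0)}\Bigl(\sum_{j\ge1}e^{-2\alpha j/c}\Bigr)^2 .
\]
The second claim holds because $S(l,k)$ is a tail of the convergent series
$S(l,l)$.
\end{proof}

\section{Proofs: Cuts}\label{sec4}

\subsection{Uncrossing}
We first make a cut at a prescribed point and estimate what this costs.

\begin{Lem}\label{uncross}
Let $F(\eta)=n$ and let $k$ be good. Suppose that $\La$ contains both ends of
every jump of $\eta$ that crosses $k$, and write $\ga:=\ga_\La(\cdot|\eta)$. There
is a map $U$ of $\{\si:\si\sim_\La\eta\}$ into itself such that $k$ is a cut of
every $U\si$, and:
\begin{itemize}
\item[\textup{(a)}] $\ga(U\si=\tau)\le K\ga(\{\tau\})$ for every $\tau$;
\item[\textup{(b)}] $\ga\bigl(\text{some $a\le l$ is a cut of $U\si$ but not of
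$\si$}\bigr)\le KS(l,k)$ for every $l<k$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\si\sim_\La\eta$. Then $F(\si)=n$, and all jumps of $\si$ crossing $k$ have
both ends in $\La$. By Lemma~\ref{flow}(a), the upward ones start at points
$i_1<\dots<i_q\le k$ and the downward ones at equally many points
$k<i_1'<\dots<i_q'$, where $q\ge0$. Let $U\si$ be the result of swapping $\si$ at
each of the disjoint pairs in
\[
\Pi(\si):=\{(i_1,i_1'),\dots,(i_q,i_q')\}.
\]
Then $U\si\sim_\La\eta$, and $k$ is a cut of $U\si$. Note that $U\si$ and
$\Pi(\si)$ together determine $\si$.

Fix $\tau$ in the range of $U$. For each pair $p=(i,i')$ with $i\le k<i'$, put
\[
u_p:=\max\{i,\tau(i)\},\qquad v_p:=\min\{i',\tau(i')\},\qquad
w(p):=\theta(u_p,v_p).
\]
Since $k$ is a cut of $\tau$, we have $\tau(i)\le k+n<\tau(i')$. Undoing the swaps
one at a time and applying Lemma~\ref{swap}, we get
\begin{equation}\label{weight}
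\ga(\{\si\})\le\ga(\{\tau\})\prod_{p\in\Pi(\si)}w(p)
\qquad\text{whenever }U\si=\tau .
\end{equation}
We also have $u_p\le k+|n|$ and $v_p>k-|n|$. At most four pairs $p$ share the
same $(u_p,v_p)$, because $i\in\{u_p,\tau^{-1}(u_p)\}$ and
$i'\in\{v_p,\tau^{-1}(v_p)\}$. Hence
\begin{equation}\label{sums}
\sum_pw(p)\le S(k,k),\qquad\sum_{p:\,u_p\le l+|n|}w(p)\le S(l,k).
\end{equation}
Summing over all finite sets $\Pi$ of pairs gives
\begin{equation}\label{product}
\sum_\Pi\prod_{p\in\Pi}w(p)=\prod_p\bigl(1+w(p)\bigr)\le e^{S(k,k)}\le K.
\end{equation}
Together with \eqref{weight}, this proves (a).

For (b), suppose that $a\le l$ is a cut of $\tau=U\si$ but not of $\si$. By
Lemma~\ref{flow}(a), some jump of $\si$ crosses $a$ upward. So there is $i\le a$
with $\tau(i)\le a+n<\si(i)$. The value at $i$ has changed, so $i$ is the first
entry of a pair $p\in\Pi(\si)$, and this pair has $u_p\le l+|n|$. By \eqref{sums}
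and \eqref{product}, the sets $\Pi$ that contain such a pair contribute at most
$S(l,k)K$ to the sum in \eqref{product}. Now use \eqref{weight} and sum over
$\tau$.
\end{proof}

\subsection{Common cuts}

\begin{proof}[Proof of Lemma~\ref{common}]
Take $N\ge(K^2+2K)/\ep$. By Lemma~\ref{sum} we can choose good points
$L<k_1<\dots<k_N$ such that $S(k_{r-1},k_r)\le1/N$ for $1<r\le N$. Let
$Q:=\{k_1,\dots,k_N\}$. Suppose that $\La$ and $\La'$ contain the ends of the
finitely many jumps of $\eta$ and $\eta'$ that cross a point of $Q$, and put
$\PP:=\ga_\La(\cdot|\eta)\otimes\ga_{\La'}(\cdot|\eta')$.

Let $D_r$ be the event that $k_r$ is the smallest common cut in $Q$. These events
are disjoint, so we can fix an $r$ with $\PP(D_r)\le1/N$. Let $U$ and $U'$ be the
maps of Lemma~\ref{uncross} at $k_r$ for the two samples. If $\si$ and $\si'$ have
no common cut in $Q$, there are two possibilities.
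\begin{itemize}
\item The pair $(U\si,U'\si')$ lies in $D_r$. By Lemma~\ref{uncross}(a) and
independence, this has probability at most $K^2\PP(D_r)\le K^2/N$.
\item We have $r>1$, and $U\si$ and $U'\si'$ have a common cut $k_s\le k_{r-1}$.
This cut is new for at least one of the two samples. By Lemma~\ref{uncross}(b),
the probability of this is at most $2KS(k_{r-1},k_r)\le2K/N$.
\end{itemize}
The two bounds add up to at most $\ep$.

For the last assertion, reflect $X$ in the origin and relabel its points by
$i\mapsto1-i$. This preserves the energies and turns flow $n$ into flow $-n$. A
cut at $k$ becomes a cut at $-k$, defined with $-n$ in place of $n$. The
hypotheses are invariant under reflection and depend on $n$ only through $|n|$,
so the case already proved applies.
\end{proof}

\section{Proofs: Existence, uniqueness and classification}\label{sec5}

\subsection{Comparison of boundary conditions}

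\begin{proof}[Proof of Lemma~\ref{cauchy}]
Apply Lemma~\ref{common} with $\ep/2$ to obtain sets
$Q_-\subset(-\infty,-L-|n|)$ and $Q_+\subset(L+|n|,\infty)$. Let $\La,\La'$ be
large enough for that lemma and let both contain
$[\min Q_--|n|,\max Q_++|n|]$. Put
$\PP:=\ga_\La(\cdot|\eta)\otimes\ga_{\La'}(\cdot|\eta')$. Let $E$ be the set of
pairs $(\si,\si')$ in the support of $\PP$ that have a common cut in each of $Q_-$
and $Q_+$. Then $\PP(E)\ge1-\ep$.

On $E$, let $a$ be the smallest common cut in $Q_-$ and $b$ the largest in $Q_+$.
Both $\si$ and $\si'$ map $(a,b]$ onto $(a+n,b+n]$, so we may exchange their
restrictions to $(a,b]$. Only jumps with both ends in $\La\cap\La'$ are moved.
Thus the new pair lies in the support of $\PP$ and has the same total energy. The
images of $(-\infty,k]$ do not change for $k\le a$ or $k\ge b$, so the new pair
has the same $a$ and $b$. The exchange is therefore a $\PP$-preserving involution
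of $E$.

Both $(a,b]$ and $(a+n,b+n]$ contain $[-L,L]$. So for $A\in\F_L$, the involution
maps $E\cap\{\si\in A\}$ onto $E\cap\{\si'\in A\}$. Hence
$|\PP(\si\in A)-\PP(\si'\in A)|\le1-\PP(E)\le\ep$.
\end{proof}

\subsection{Finiteness of the flow}

\begin{proof}[Proof of Lemma~\ref{finite}]
Call $i$ \emph{inverted} if $i\,(\si(i)-\si(0))<0$. All but finitely many of the
points counted by $F^\pm_{0,0}(\si)$ are inverted. It is therefore enough to show
that the number of inverted points is finite $\mu$-almost surely.

Fix $j\in\Z$ and $N\ge1$. For $\La\supset\{0,j\}$, let $E_\La$ be the event that
$\si(0)=j$ and at least $N$ inverted points $i$ satisfy $i,\si(i)\in\La$. Swapping
$\si\in E_\La$ at $0$ and any such $i$ gives a permutation $\tau\sim_\La\si$ with
$H_\La(\tau)\le H_\La(\si)$, by Lemma~\ref{swap}. Moreover, $\tau$ determines
$i=\tau^{-1}(j)$ and hence $\si$. Thus $N\ga_\La(E_\La|\eta)\le1$ for all $\eta$,
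and so $\mu(E_\La)\le1/N$. Letting $\La\uparrow\Z$ and then $N\to\infty$, we see
that the event that $\si(0)=j$ and infinitely many points are inverted is
$\mu$-null. Now sum over $j$.
\end{proof}

\subsection{Classification of Gibbs measures}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Convergence.} Let $F(\eta)=n$, as is the case for $\eta(i)=i+n$, and let
$\La_m\uparrow\Z$. By Lemma~\ref{cauchy}, the laws of
$(\si(i),\si^{-1}(i))_{|i|\le L}$ under $\ga_{\La_m}(\cdot|\eta)$ form a Cauchy
sequence in total variation. So they converge to a probability measure, which by
the same lemma depends on neither $\eta$ nor $(\La_m)$. The limits are consistent
in $L$, and Kolmogorov's extension theorem gives a law $\mu_n$ for a sequence
$(f(i),g(i))_{i\in\Z}$. Each of the countably many constraints
``$f(i)=j$ if and only if $g(j)=i$'' involves only two coordinates and so holds
almost surely. Hence $\mu_n$ is a probability measure on $\Omega$, and
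\begin{equation}\label{limit}
\int h(\si)\,\ga_{\La_m}(d\si|\eta)\longrightarrow\int h\,d\mu_n
\qquad\text{for all bounded local }h.
\end{equation}
Every open set is an increasing union of local events, so \eqref{limit} and the
portmanteau theorem give weak convergence. This proves (c).

\emph{Gibbs property.} For local $A$, apply \eqref{limit} to $h=1_A$ and to
$h=\ga_\La(A|\cdot)$. The left-hand sides agree once $\La_m\supset\La$, so
$\mu_n(A)=\int\ga_\La(A|\cdot)\,d\mu_n$. Local events determine a measure, and
therefore $\mu_n\in\G$.

\emph{Flow and cycles.} The event that $k$ is a cut is an intersection of local
events, so it is closed. With $Q$ as in Lemma~\ref{common}, the portmanteau
theorem then gives $\mu_n(\text{there is a cut in }Q)\ge1-\ep$. Since $\ep$ and
$L$ are arbitrary, the set of cuts is bi-infinite $\mu_n$-almost surely.
Lemma~\ref{flow}(b) now shows that $\mu_n\in\G_n$ and proves (b).

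\emph{Uniqueness and classification.} If $\mu\in\G_n$ and $A$ is local, then
\eqref{limit} and bounded convergence give
\[
\mu(A)=\lim_{m\to\infty}\int\ga_{\La_m}(A|\eta)\,\mu(d\eta)=\mu_n(A).
\]
This proves (a). Finally, suppose that (X$n$) holds for every $n$, and let
$\mu\in\G$. By Lemma~\ref{finite}, the same computation gives
$\mu=\sum_n\mu(F=n)\,\mu_n$. Conversely, every mixture of the $\mu_n$ is a Gibbs
measure, because the defining equations are linear.
\end{proof}

\end{document}
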